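# A short proof of Gilmer's surgery formula for the SO(3) invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilmer proved that a Dehn surgery whose denominator is divisible by an odd prime $p$ has the same effect on the level-$p$ quantum $SO(3)$ invariant, up to phase, as giving the surgery curve a single explicit colour. His proof uses the TQFT and the metaplectic representation of $SL_2(\mathbb F_p)$. We derive the formula directly from the definition of the invariant, by the slam-dunk move and one completion of the square. We also give a short proof of his theorem that such surgeries preserve the cohomology ring with odd coefficients.

## 1. Statements and previous proofs

All 3-manifolds are closed, connected and oriented. Let $\gamma\subset N$ be a framed knot with meridian $\mu$ and longitude $\lambda$. For coprime integers $n,\ell$, let $N_{n/\ell}(\gamma)$ be the result of the Dehn surgery that makes $n\mu+\ell\lambda$ bound a disc. Gilmer [G1] calls this a *weak type-$f$ surgery* if $f\mid\ell$.

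Let $p$ be an odd prime, $d=(p-1)/2$, and $\chi$ the Legendre symbol modulo $p$. Write $\langle N\rangle$ for the level-$p$ $SO(3)$ invariant and $\kappa$ for its usual phase factor; both are recalled in §2. The manifold $N$ may contain a coloured framed link disjoint from $\gamma$, which we omit from the notation.

The main theorem is the surgery formula [G1, Theorem 3.8].

**Theorem A.** *Suppose $p\mid\ell$. Define $\hat n\in\{1,\dots,d\}$ by $n\hat n\equiv\pm1\pmod p$, and put $\varepsilon=(-1)^{\hat n-1}\chi(\hat n)$. Then for some integer $m$,*
$$\langle N_{n/\ell}(\gamma)\rangle=\varepsilon\,\kappa^m\,\langle N\text{ with }\gamma\text{ coloured }\hat n-1\rangle .$$

In [G1] the sign is absorbed into $\kappa^m$. We keep it, which gives a slightly more precise statement (see §4). Theorem A is the source of Gilmer's invariance of $\langle N\rangle$ up to phase under $p$-congruence, of his quantum obstructions to weak $p$-congruence, and of his divisibility theorem for the $p$-cut number.

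We also reprove the paper's principal classical result [G1, Theorem 2.7].

**Theorem B.** *Let $f>1$. A sequence of weak type-$f$ surgeries induces graded isomorphisms on homology and cohomology with $\mathbb Z/f$ coefficients. For odd $f$ the cohomology isomorphism preserves cup products. For $f=2$ it need not.*

**Previous proofs.** Gilmer's proof of Theorem A has three steps:

1. The TQFT gluing axiom reduces the problem to the projective action of $SL_2(\mathbb Z)$ on the vector space of the torus.
2. This action is identified, up to powers of $\kappa$, with the odd part of the metaplectic representation of $SL_2(\mathbb F_p)$, refining [FK, LW]. The existence of that representation and its values on diagonal matrices are quoted from [N].
3. The gluing matrix is factored modulo $p$.

The alternatives I know are heavier. One can invoke the congruence and Galois symmetry theorems for modular categories [NS, DLN]. One can also start from Jeffrey's explicit formulas for the $SL_2(\mathbb Z)$ action [J], which rest on continued fractions, Gauss sum reciprocity and Dedekind sums. Along Jeffrey's lines, Rozansky obtained an $SO(3)$ surgery formula in the complementary case $p\nmid\ell$ [R, (3.2)].

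Gilmer proves Theorem B by representing cohomology classes by singular surfaces and counting their triple points.

**What is new.** The contribution is the proofs. For Theorem A we attach to each slope one explicit vector, depending only on $(n,\ell)$ modulo $p$. We then check that it transforms correctly under the two steps of the Euclidean algorithm. The argument needs no TQFT, no representation or presentation of $SL_2(\mathbb F_p)$, and no reciprocity law.

Induction on the slope goes back to [J], and completing the square is also a familiar step in constructing the metaplectic representation. The point is that, once the induction is carried out modulo $p$ and up to phase, this one computation suffices.

For Theorem B we reduce to a lens space, where graded commutativity gives the result. The device of gluing in both fillings at once is borrowed from Massuyeau's treatment of clasper surgery [M, §3.2].

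## 2. The invariant

This section contains only definitions and standard facts. Let $\zeta$ be a primitive $p$th root of unity, and evaluate the Kauffman bracket at $A=-\zeta$. (In [G1], $\zeta=e^{2\pi i d/p}$.) **Exponents of $\zeta$, including fractions, are read in $\mathbb F_p$.** Put
$$\Delta=\zeta^2-\zeta^{-2},\qquad [x]=\frac{\zeta^{2x}-\zeta^{-2x}}{\Delta},$$
and fix $\eta$ with $\eta^2=-\Delta^2/p$.

Colouring a framed knot by $i$ means cabling it by $e_i$, the closure of the $i$th Jones–Wenzl idempotent. In particular $e_0$ is the empty link. Let $V$ be the complex vector space with basis
$$b_j=(-1)^{j-1}e_{j-1},\qquad 1\le j\le d.$$
We use three elementary skein identities [L, Chapters 13–14]:

* A zero-framed unknot cabled by $b_j$ has bracket $[j]$.
* Adding a positive twist to a component cabled by $b_j$ multiplies the bracket by $\zeta^{j^2-1}$.
* Encircling that component by a zero-framed meridian cabled by $b_k$ multiplies the bracket by $[jk]/[j]$.

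Put
$$\omega=\eta\sum_{j=1}^d[j]\,b_j,\qquad \kappa=\eta\sum_{j=1}^d\zeta^{j^2-1}[j]^2 .$$
Thus $\kappa$ is the bracket of the $+1$-framed unknot cabled by $\omega$. Suppose $N$ is obtained by surgery on a framed link $J\subset S^3$ whose linking matrix has signature $\sigma$, and that $N$ contains the coloured link $L$. The invariant of [BHMV1, BHMV2] is
$$\langle N\rangle=\eta\,\kappa^{-\sigma}\cdot\bigl(\text{bracket of }J(\omega)\cup L\bigr).\tag{1}$$
Giving $N$ a weight, as in [G1], only multiplies this by a power of $\kappa$.

We write $\langle N;\gamma(v)\rangle$ for the invariant after adding $\gamma$, cabled by $v\in V$, to $L$. For numbers or vectors, $u\doteq v$ means that $u=\kappa^mv$ for some integer $m$.

Finally, the Gauss sum $g=\sum_{k\in\mathbb F_p}\zeta^{k^2}$ satisfies [IR, §6.3]
$$\sum_{k\in\mathbb F_p}\zeta^{xk^2}=\chi(x)\,g\quad(x\ne0),\qquad g^2=\chi(-1)\,p .\tag{2}$$

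## 3. Proof of Theorem A

Define $b_y$ for all $y\in\mathbb F_p^\times$ by the rule $b_{-y}=-b_y$, and put $c_y=\chi(y)\,b_y$. Define linear maps of $V$ by
$$Tb_y=\zeta^{y^2-1}b_y,\qquad Sb_y=\eta\sum_{j=1}^d[jy]\,b_j .$$
Both formulas are consistent with $b_{-y}=-b_y$. Since $T^p=1$, the power $T^x$ makes sense for $x\in\mathbb F_p$.

Say that $v\in V$ *represents* the slope $s\in\mathbb Q\cup\{\infty\}$ if
$$\langle N_s(\gamma)\rangle\doteq\langle N;\gamma(v)\rangle\qquad\text{for all }N\text{ and }\gamma .$$
The empty link $b_1=c_1$ represents $\infty=1/0$.

**Lemma 1.** *If $v$ represents $s$, then $T^{\pm1}v$ represents $s\pm1$, and $Sv$ represents $-1/s$.*

*Proof.* Surgery of slope $s\pm1$ is surgery of slope $s$ with respect to the longitude $\lambda\pm\mu$. The twist identity gives the first claim.

Let $\gamma'$ be a zero-framed meridian of $\gamma$. The slam-dunk move [GS, §5.3] says that $-1/s$ surgery on $\gamma$ is the same as $0$ surgery on $\gamma$ together with $s$ surgery on $\gamma'$. The move takes place in a neighbourhood of $\gamma$. Hence
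$$\langle N_{-1/s}(\gamma)\rangle\doteq\langle N_0(\gamma);\gamma'(v)\rangle\doteq\langle N;\gamma(\omega),\gamma'(v)\rangle=\langle N;\gamma(Sv)\rangle .$$
The three steps are the hypothesis on $v$, the definition (1), and the encircling identity. ∎

By the Euclidean algorithm, every coprime pair is obtained from $(1,0)$ by the moves
$$(n,\ell)\mapsto(n\pm\ell,\ell),\qquad (n,\ell)\mapsto(-\ell,n).\tag{3}$$
If $p=3$, then $V=\mathbb Cb_1$, $T=1$ and $S=\eta=\kappa$. So $b_1$ represents every slope, and the theorem holds. From now on let $p\ge5$.

**Lemma 2.** *We have $S^2=1$ and $\zeta\doteq1$. For $x,y\in\mathbb F_p^\times$ we have $c_{-y}\doteq c_y$ and*
$$S\,T^xS\,c_y\doteq T^{-1/x}S\,c_{y/x}.\tag{4}$$

*Proof.* For any $x\in\mathbb F_p$, the coefficient of $b_j$ in $ST^xSb_y$ is $\eta^2\zeta^{-x}G_x(j,y)$, where
$$G_x(j,y)=\sum_{k=1}^d\zeta^{xk^2}[jk][ky]=\frac1{\Delta^2}\sum_{k\in\mathbb F_p}\zeta^{xk^2}\bigl(\zeta^{2k(j+y)}-\zeta^{2k(j-y)}\bigr).$$
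To see the second equality, pair $k$ with $-k$ on the right.

For $x=0$ and $1\le j,y\le d$, the sum equals $-p\Delta^{-2}\delta_{jy}=\eta^{-2}\delta_{jy}$. Thus $S^2=1$.

For $x\neq0$, complete the square: $xk^2+2kt=x(k+t/x)^2-t^2/x$. By (2),
$$G_x(j,y)=\frac{\chi(x)g}{\Delta^2}\bigl(\zeta^{-(j+y)^2/x}-\zeta^{-(j-y)^2/x}\bigr)=-\frac{\chi(x)g}{\Delta}\,\zeta^{-(j^2+y^2)/x}\,[jy/x].\tag{5}$$
In particular $\kappa=\eta\zeta^{-1}G_1(1,1)=-\eta g\zeta^{-3}/\Delta$, and so
$$\kappa^2=-\chi(-1)\,\zeta^{-6}.\tag{6}$$
It follows that $\kappa^4=\zeta^{-12}$. Since $p\ge5$, this gives $\zeta\doteq1$. It also follows that $c_{-y}=-\chi(-1)c_y=\kappa^{2p}c_y$.

Substituting $-\eta g/\Delta=\kappa\zeta^3$ and (5), the coefficient of $b_j$ in $ST^xSc_y$ becomes
$$\kappa\,\zeta^{3-x-(1+y^2)/x}\ \cdot\ \chi(y/x)\,\eta\,\zeta^{-(j^2-1)/x}\,[jy/x].$$
The first factor is a power of $\kappa$ independent of $j$. The second is the coefficient of $b_j$ in $T^{-1/x}Sc_{y/x}$. ∎

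**Proposition.** *Every slope $n/\ell$ is represented by*
$$w(n,\ell)=\begin{cases}c_{1/n}&\text{if }p\mid\ell,\\[2pt] T^{n/\ell}S\,c_{1/\ell}&\text{if }p\nmid\ell,\end{cases}$$
*where the fractions on the right are computed in $\mathbb F_p$.*

*Proof.* This holds for $(1,0)$. By Lemma 1 and (3), it suffices to show that
$$T^{\pm1}w(n,\ell)\doteq w(n\pm\ell,\ell)\qquad\text{and}\qquad Sw(n,\ell)\doteq w(-\ell,n).$$
The first relation is an equality if $p\nmid\ell$. If $p\mid\ell$, it holds because $T$ multiplies $c_{1/n}$ by a power of $\zeta$. For the second relation there are three cases:

* If $p\mid\ell$, both sides equal $Sc_{1/n}$.
* If $p\mid n$, it reads $S^2c_{1/\ell}\doteq c_{-1/\ell}$, which holds by Lemma 2.
* Otherwise it is (4) with $x=n/\ell$ and $y=1/\ell$. ∎

When $p\mid\ell$, the slope $n/\ell$ is therefore represented by $c_{1/n}\doteq c_{\hat n}=\varepsilon\,e_{\hat n-1}$. This is Theorem A. ∎

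The case $p\nmid\ell$ of the Proposition is, up to phase and normalization, the formula [R, (3.2)]. It has been proved here along the way, not assumed.

## 4. Remark on the sign

The proof in [G1] absorbs the sign in its Lemma 5.1 into $\kappa^m$, so it treats $-1$ as a power of $\kappa$. Equation (6), which also holds for $p=3$, shows when this is allowed.

* If $p\equiv1\pmod4$, then $\kappa^{2p}=-1$.
* If $p\equiv3\pmod4$, then $\kappa=\pm\zeta^{-3}$, and the sign changes with that of $\eta$. For the choice $\kappa=-\zeta^{-3}$ we have $\kappa^p=-1$.

In these cases $\varepsilon$ can be absorbed, and Theorem A is exactly Gilmer's statement.

In the remaining normalization $\kappa=\zeta^{-3}$, the sign cannot always be omitted. Take $p=11$ and $3/11$ surgery on the unknot. Then $\hat n=4$, $\varepsilon=-1$ and $\langle S^3;\gamma(e_3)\rangle=-\eta[4]\ne0$, while $\kappa$ has odd order.

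By Gauss's evaluation of $g$, the value of $\eta$ printed in [G1] gives this last normalization when $p\equiv3\pmod 8$. For those primes one should keep $\varepsilon$ or use the opposite $\eta$. The applications in [G1] are unaffected: they concern either divisibility or the case $n\equiv\pm1\pmod p$, where $\varepsilon=1$.

## 5. Proof of Theorem B

All coefficients are in $R=\mathbb Z/f$. It suffices to treat one surgery $M=N_{n/\ell}(\gamma)$ with $f\mid\ell$. Write $N=X\cup D$ and $M=X\cup D'$, where $X$ is the knot exterior and $D,D'$ are solid tori with meridians $\mu$ and $\mu'=n\mu+\ell\lambda$. Glue both solid tori to $\partial X$ to form the complex
$$Y=X\cup D\cup D'.$$

**The isomorphisms.** The groups $H_1(N)$, $H_1(M)$ and $H_1(Y)$ are the quotients of $H_1(X)$ by $\mu$, by $\mu'$, and by both. Over $R$ we have $\mu'=n\mu$ with $n$ a unit. So the inclusions $N\subset Y\supset M$ induce isomorphisms on $H_1$, and hence on $H^1=\operatorname{Hom}(H_1,R)$.

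Connectedness identifies the groups of $N$ and $M$ in degree $0$. Poincaré duality then identifies them in degrees $2$ and $3$. These are the isomorphisms of [G1]. By construction they preserve the cup pairing $H^2\times H^1\to H^3=R$.

**Products of degree-one classes.** A class in $H^2\cong H_1$ is determined by its pairings with $H^1$, because homomorphisms to $R$ separate the elements of a finite $R$-module. So it remains to show that
$$(abc)[M]=(abc)[N]\qquad\text{for all }a,b,c\in H^1(Y).$$
In the difference of the two fundamental cycles, $X$ cancels. Thus $[M]-[N]=[\Lambda]$ in $H_3(Y)$, where $\Lambda=D'\cup(-D)$.

The manifold $\Lambda$ is a union of two solid tori, so it has cyclic fundamental group. Hence $H^1(\Lambda)$ is cyclic, generated by some $u$. Graded commutativity gives $2u^2=0$. For odd $f$ we get $u^2=0$, and therefore $(abc)[\Lambda]=0$, as required.

**The case $f=2$.** As in [G1], consider $S^1\times S^2$ and $\mathbb{RP}^3$. They are the fillings of the unknot exterior along $\lambda$ and $\lambda+2\mu$, so they differ by a surgery of denominator $2$. The generator of $H^1$ has square zero in the first and nonzero square in the second. ∎

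For even $f$, the same argument gives $2(abc)[\Lambda]=0$. So triple products are preserved modulo $f/2$, which is [G2, Theorem 2].
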